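# On King's theorem for super-representations of quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a product of general linear supergroups acting on the superspace of representations of a quiver. For every Berezinian weight we give a spanning set of the semi-invariants, determine the semistable points and decide which of them are separated by semi-invariants. Semistability amounts to King's inequalities for superdimensions together with a condition on odd endomorphisms.

Suppose that the weight is non-zero at each vertex carrying both even and odd vectors. We show that the projective spectrum of the algebra of semi-invariants is then a quasi-projective superscheme and a categorical quotient of the semistable locus, although this algebra need not be finitely generated. We describe its points and its structure sheaf.

## 1. Introduction

**1.1.** The representations of a quiver of a fixed dimension form a vector space acted on by a product of general linear groups. The semi-invariants of this action are spanned by determinants ([DW], [DZ], [SV]). King [Ki] proved that a representation $M$ is semistable for the character $\prod\det^{\theta_i}$ iff $\sum\theta_i\dim M'_i\ge 0$ for all subrepresentations $M'$, with equality for $M'=M$. The projective spectrum of the corresponding algebra of semi-invariants classifies the direct sums of stable representations.

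Now place a superspace $V_i$ of dimension $m_i|n_i$ at each vertex $i$. The representations form an affine superspace $X$ acted on by $G=\prod GL(V_i)$, and determinants are replaced by Berezinians. Call $i$ *mixed* if $m_in_i\neq0$. If there is a mixed vertex, then $G$-modules are not completely reducible, there is no Reynolds operator, and algebras of invariants need not be noetherian. So the usual geometric invariant theory does not apply.

In this paper we find the semi-invariants and the semistable points of this action and construct the quotient. The arrows may be even or odd. Since relations can be imposed (see 4.3.1), the construction applies to modules over any finitely generated superalgebra.

**1.2.** Fix integers $\theta_i$ and set $\theta(M)=\sum\theta_i\operatorname{sdim}M_i$. We prove in Theorem 3.5 that $M$ is semistable for the character $\prod\operatorname{Ber}^{\theta_i}$ of $G$ iff

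a) $\theta(M)=0$ and $\theta(M')\geq0$ for all graded subrepresentations $M'$;

b) every odd endomorphism of $\operatorname{gr}M$ vanishes at all vertices $i$ with $\theta_i\ne0$.

Here $\operatorname{gr}M$ is the direct sum of the stable factors of $M$. Condition a) is semistability for the even subgroup $G_0$. Condition b) has no classical counterpart.

Call $\theta$ *regular* if $\theta_i\neq 0$ at every mixed vertex. For regular $\theta$ we obtain a quasi-projective categorical quotient, over which taking invariants is exact (Theorem 4.2). It is a nilpotent thickening of the open subset of King's moduli space given by b), and it is smooth at the stable points. Regularity cannot be omitted: for $\theta=0$ the projective spectrum can be non-noetherian (see 4.5.1). For arbitrary $\theta$ we still determine the fibres of the map to it (Theorem 4.4).

The semi-invariants of all weights are described in Theorem 2.4.2. We also show that the saturation theorem of Derksen and Weyman fails for supergroups, already for a quiver of type $D_4$ (see 4.6).

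**1.3.** Bovdi and Zubkov [BZ] introduced the superspace $X$, for even arrows, and studied its semi-invariants. They construct supertraces and determinant-like functions attached to the vertices which are not mixed. All these have weight zero at the mixed vertices, and by Example 2.3.3 they do not generate all semi-invariants in general. Amrutiya and Dubey [AD] treat moduli of super-representations by means of actions of linearly reductive groups; see also [QRT] on invariant theory for affine superschemes. We know of no earlier description of the semistable locus for the supergroup $G$ itself.

In place of the Reynolds operator we use an element $\omega$ of the enveloping algebra which turns $G_0$-invariants into $G$-invariants. We derive its properties from Gorelik's isomorphism between induction and coinduction [G] and, as in her description of the anticentre, we control the resulting invariants by their leading terms. Sergeev [S2] used the same element to construct invariants of $\mathfrak{sl}(m|n)$, and Lemma 2.3.1 is essentially his. Lemma 3.3 is a form of the acyclicity of projective modules observed by Duflo and Serganova [DS]. For homogeneous superspaces, a description of the structure sheaf similar to 4.2 (iii) is due to Masuoka and Takahashi [MT].

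**1.4. Content of the paper.** In Section 2 we show that a semi-invariant which has non-zero weight at a vertex lies in the image of the operator $\omega$ of that vertex, and we deduce a spanning set. In Section 3 we study the restrictions of semi-invariants to the even part of $X$ and prove the criterion of semistability. In Section 4 we construct the quotient and give examples.

## 2. Semi-invariants

**2.1. Notation.** We work over $\mathbb C$. Let $Q$ be a finite quiver with vertex set $I$. Each arrow $a$ has a tail $ta$, a head $ha$ and a parity $|a|\in\mathbb Z_2$. Oriented cycles are allowed.

A *representation* $M$ consists of finite dimensional superspaces $M_i$ and maps $x_a:M_{ta}\to M_{ha}$ of parity $|a|$. Subrepresentations are graded, and homomorphisms are even unless we say otherwise. An *odd homomorphism* $M\to M'$ is a family of odd maps $y_i$ such that $y_{ha}x_a=(-1)^{|a|}x'_ay_{ta}$. Equivalently, it is a homomorphism $M\to\Pi M'$, where $\Pi M'$ has the opposite grading and the maps $(-1)^{|a|}x'_a$.

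Fix superspaces $V_i$ of dimensions $m_i|n_i$ and set
$$W=\bigoplus_a\Pi^{|a|}\operatorname{Hom}(V_{ta},V_{ha}),\qquad \mathcal O=S(W^*)=\mathbb C[W_0]\otimes\Lambda W_1^*,\qquad X=\operatorname{Spec}\mathcal O .$$
The points of $W_0$ are the representations on the spaces $V_i$. For $f\in\mathcal O$ let $\bar f$ be its restriction to $W_0$, and write $f(M)=\bar f(M)$. For a path $p$ let $X_p$ be the product of the generic matrices of its arrows.

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be the Lie superalgebra of $G=\prod GL(V_i)$. A $G$-module is a graded rational $G_0$-module with a compatible action of $\mathfrak g$. A *weight* $\theta\in\mathbb Z^I$ defines the character $\theta(z)=\sum\theta_i\operatorname{str}z_i$ of $\mathfrak g$. For a subalgebra $\mathfrak l\subset\mathfrak g$ and an $\mathfrak l$-module $E$ set
$$E^{\mathfrak l,\theta}=\{v\in E\mid zv=-\theta(z)v\ \text{ for all } z\in\mathfrak l\},\qquad E^\theta=E^{\mathfrak g,\theta}.$$
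Thus $\mathcal O^\theta$ consists of the functions satisfying $f(gx)=\prod\operatorname{Ber}(g_i)^{\theta_i}f(x)$. Throughout, $S=\{i\mid\theta_i\ne0\}$.

**2.2. The operator $\omega$.** Take first $\mathfrak g=\mathfrak{gl}(m|n)$. Then $\mathfrak g_1=\mathfrak g_-\oplus\mathfrak g_+$ is the sum of the two off-diagonal blocks, each of which is abelian. Let $\omega_\pm\in U(\mathfrak g)$ be the product of the elements of a basis of $\mathfrak g_\pm$, and put $\omega=\omega_-\omega_+$. This element is even, and $\omega=1$ if $mn=0$.

Set $\operatorname{Ind}E=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}E$. Since $\dim\mathfrak g_1$ is even and $\Lambda^{top}\mathfrak g_1$ is a trivial $\mathfrak g_0$-module, [G], Theorem 3.2.3 gives
$$\operatorname{Ind}E\cong\operatorname{Hom}_{U(\mathfrak g_0)}(U(\mathfrak g),E).\tag{1}$$

**2.2.1. Lemma.** *For a finite dimensional $G_0$-module $E$ one has $(\operatorname{Ind}E)^\theta=\omega\otimes E^{\mathfrak g_0,\theta}$.*

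*Proof.* Twisting by a character does not change the action of odd elements, so we may assume $\theta=0$. By (1), the spaces $(\operatorname{Ind}E)^{\mathfrak g}$ and $E^{\mathfrak g_0}$ have the same dimension. By the PBW theorem the map $v\mapsto\omega\otimes v$ is injective. Hence it suffices to show that $\omega\otimes1\in\operatorname{Ind}\mathbb C$ is invariant.

By (1) there is a non-zero invariant $v\in\operatorname{Ind}\mathbb C$. One has $\operatorname{Ind}\mathbb C=\Lambda\mathfrak g_-\otimes\Lambda\mathfrak g_+$, and $\mathfrak g_-v=0$ gives $v=\omega_-u\otimes1$ with $u\in\Lambda\mathfrak g_+$. Some element of $\mathfrak g_0$ acts on $\mathfrak g_\pm$ by $\pm1$. It kills $v$, so $u$ has degree $mn$ and is proportional to $\omega_+$. ∎

**2.2.2. Corollary.** *For any $G$-module $E$ one has $\omega E^{\mathfrak g_0,\theta}\subset E^\theta$. Equality holds if $E$ is projective in the category of finite dimensional $G$-modules.*

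*Proof.* We may assume $\dim E<\infty$. Apply the action map $\operatorname{Ind}E\to E$ to 2.2.1. If $E$ is projective, this map splits and so is surjective on semi-invariants. ∎

**2.2.3.** Return to $\mathfrak g=\bigoplus\mathfrak{gl}(V_i)$, and let $\omega_i$ be the above element for $\mathfrak{gl}(V_i)$. For $J\subset I$ set
$$\omega_J=\prod_{i\in J}\omega_i,\qquad \mathfrak l_J=\bigoplus_{i\in J}\mathfrak{gl}(V_i)_0\oplus\bigoplus_{i\notin J}\mathfrak{gl}(V_i),\qquad\omega=\omega_I .$$
Since $\omega_i$ commutes with the other summands of $\mathfrak g$, the operator $\omega_J$ maps $E^{\mathfrak l_J,\theta}$ to $E^\theta$.

**2.3. Tensor modules.** Let $\dim V=m|n$. We use the following known facts.

(T1) The module $V^{\otimes r}$ is a direct sum of simple modules $S_\nu V$, where $\nu$ is a partition with $\nu_{m+1}\le n$. The highest weight of $S_\nu V$ is
$$\tilde\nu=\sum_{i\le m}\nu_i\varepsilon_i+\sum_{j\le n}\max(\nu'_j-m,0)\,\delta_j ,$$
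where $\nu'$ is the conjugate partition ([S1], [BR]).

(T2) The $GL(V)$-invariants in $V^{\otimes r}\otimes V^{*\otimes s}$ vanish for $r\neq s$ and are spanned by the complete contractions for $r=s$ ([S1], [BR]).

(T3) A finite dimensional simple module of highest weight $\lambda$ is projective if it is typical, that is, if $(\lambda+\rho,\varepsilon_i-\delta_j)\ne0$ for all $i,j$ ([Ka]).

The weight of $\operatorname{Ber}$ is $\sum\varepsilon_i-\sum\delta_j$.

**2.3.1. Lemma.** *Let $G=GL(V)$, $T=V^{\otimes r}\otimes V^{*\otimes s}$ and $\theta\neq0$. Then $T^\theta=\omega T^{\mathfrak g_0,\theta}$.*

*Proof.* We may assume $mn\neq0$. By (T1), $T$ is a direct sum of modules $S_\lambda V\otimes(S_\mu V)^*$. Suppose that such a summand contains a non-zero semi-invariant of weight $\theta$. Then, up to parity, $S_\lambda V$ and $S_\mu V$ differ by a non-zero power of $\operatorname{Ber}$. So $\tilde\lambda$ and $\tilde\mu$ have different coefficients at $\delta_n$, and $\nu'_n>m$ for some $\nu\in\{\lambda,\mu\}$.

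Thus $\nu$ contains the $m\times n$ rectangle. For $i\le m$ and $j\le n$ the number
$$(\tilde\nu+\rho,\varepsilon_i-\delta_j)=\nu_i+\nu'_j-i-j+1$$
is a hook length, hence positive. By (T3) the module $S_\nu V$ is projective, and therefore so is the summand. Now apply 2.2.2. ∎

**2.3.2. Proposition.** *For any $J\subset S$ one has $\mathcal O^\theta=\omega_J\,\mathcal O^{\mathfrak l_J,\theta}$.*

*Proof.* The property $E^\theta=\omega_JE^{\mathfrak l_J,\theta}$ passes to direct sums, direct summands and parity shifts. The module $S^d(W^*)$ is a direct summand of $(W^*)^{\otimes d}$. Up to parity, the latter is a direct sum of modules $\bigotimes_i(V_i^{\otimes r_i}\otimes V_i^{*\otimes s_i})$. For such a module both sides are tensor products over $i$. Their factors coincide trivially for $i\notin J$, and by 2.3.1 for $i\in J$. ∎

**2.3.3. Example.** Let $Q$ have two even arrows $a:1\to2$ and $b:2\to1$, and let $V_1=V_2=V=\mathbb C^{1|1}$. Put $Z=X_bX_a$ and
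$$f=\tfrac12\operatorname{Ber}(X_a)\big((\operatorname{str}Z)^2-\operatorname{str}Z^2\big)=\operatorname{Ber}(X_a)\operatorname{str}\big(\Lambda^2(X_b)\Lambda^2(X_a)\big).$$
By (T1), $\Lambda^2V\otimes\operatorname{Ber}\cong S^2V$ up to parity, so the matrix $\operatorname{Ber}(X_a)\Lambda^2(X_a)$ has polynomial entries. Hence $f$ is a non-zero *polynomial* semi-invariant of weight $(-1,1)$, although both vertices are mixed.

**2.4. A spanning set.**

**2.4.1. Lemma.** *The invariants of $\prod_{i\notin S}GL(V_i)$ in $\mathcal O$ are generated by the supertraces $\operatorname{str}X_c$ of closed paths and the entries of the matrices $X_p$, where $p$ has both ends in $S$.*

*Proof.* These functions are invariant. Any invariant in $S^d(W^*)$ is the image of an invariant in $(W^*)^{\otimes d}$, to which we apply (T2) at each vertex outside $S$. A complete contraction at these vertices joins the $d$ arrows into closed paths and paths with both ends in $S$. ∎

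If $\sum\theta_i(m_i-n_i)\neq0$ then $\mathcal O^\theta=0$, because the scalars act trivially on $X$. Assume that this sum is zero.

For a path $p$ from $j$ to $i$, let $X_p^{\alpha\beta}$ be the block of $X_p$ corresponding to $V_{j,\beta}\to V_{i,\alpha}$. Its entries have parity $|p|+\alpha+\beta$. Choose two finite lists $(i_r,\alpha_r)$ and $(j_s,\beta_s)$ of elements of $S\times\mathbb Z_2$. We require that the multiplicity of $(i,\alpha)$ in the first list minus its multiplicity in the second be $(-1)^\alpha\theta_i$. Form the square matrix whose $(r,s)$ block is
$$\sum_p t_{r,s,p}\,X_p^{\alpha_r\beta_s}.$$
Here $p$ runs over finitely many paths from $j_s$ to $i_r$, possibly of length zero, and the $t_{r,s,p}$ are free supercommuting variables of parity $|p|+\alpha_r+\beta_s$. All entries of this matrix are even, so it has a determinant. The coefficients of the monomials in the $t_{r,s,p}$ in such determinants will be called *determinantal functions of weight $\theta$*. They lie in $\mathcal O^{\mathfrak l_S,\theta}$.

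**2.4.2. Theorem.** *The space $\mathcal O^\theta$ is spanned by the elements $\tau\cdot\omega_S(\Delta)$, where $\tau$ is a product of supertraces of closed paths and $\Delta$ is a determinantal function of weight $\theta$.*

*Proof.* Since $\tau$ is invariant, $\omega_S(\tau\Delta)=\tau\,\omega_S(\Delta)$. By 2.3.2 it remains to show that the products $\tau\Delta$ span $\mathcal O^{\mathfrak l_S,\theta}$.

By 2.4.1 and the reductivity of $\prod_{i\in S}GL(V_i)_0$, this space is spanned by elements $\tau F(Y_1,\dots,Y_d)$. Here the $Y_l$ are blocks $X_p^{\alpha\beta}$, and $F$ is a multilinear semi-invariant of an ordinary quiver with vertex set $S\times\mathbb Z_2$, of weight $(-1)^\alpha\theta_i$ at $(i,\alpha)$.

By [DZ], the semi-invariants of any ordinary quiver are spanned by the coefficients of determinants of block matrices whose blocks are generic linear combinations of the matrices of arrows and identity matrices. Write $F$ in this way and substitute $u_1Y_1,\dots,u_dY_d$, where $u_l$ is a new variable of the same parity as the entries of $Y_l$. These matrices have even entries, so the identity remains valid. Taking the coefficient of $u_1\cdots u_d$ expresses $F(Y_1,\dots,Y_d)$ as a linear combination of determinantal functions. ∎

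## 3. Semistable points

Set $A=\bigoplus_{k\ge0}A_k$, where $A_k=\mathcal O^{k\theta}$. Call $M\in W_0$ *$G$-semistable* if $f(M)\neq0$ for some $f\in A_k$ with $k>0$. These points define an open subsuperscheme $X^{ss}\subset X$.

**3.1. The even group.** Our representations are the ordinary representations of the quiver with vertices $(i,\alpha)$ and arrows $(ta,\alpha)\to(ha,\alpha+|a|)$. Call $M$ *$\theta$-semistable* if it satisfies 1.2 a). Call it *$\theta$-stable* if moreover $M\ne0$ and $\theta(M')>0$ for $0\neq M'\neq M$. The results of [Ki] give the following.

(K1) A point $M\in W_0$ is $\theta$-semistable iff some $G_0$-semi-invariant of weight $k\theta$, $k>0$, does not vanish at $M$.

(K2) The $\theta$-semistable locus has a good quotient $q$ by $G_0$ onto a variety $K$. Each $G_0$-semi-invariant $h$ as in (K1) defines an affine open set $K_h\subset K$ with $q^{-1}(K_h)=\{h\ne0\}$.

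(K3) A $\theta$-semistable $M$ has a filtration with $\theta$-stable factors, whose direct sum is denoted by $\operatorname{gr}M$. The orbit of $\operatorname{gr}M$ is the unique closed orbit in the fibre of $q$ through $M$. The endomorphisms of a $\theta$-stable representation are scalars.

In particular, a $G$-semistable point is $\theta$-semistable, and a $\theta$-semistable $M$ is $G$-semistable iff $\operatorname{gr}M$ is.

**3.2. Leading terms.** Grade $\mathcal O$ by the degree in $\Lambda W_1^*$. This grading is preserved by $G_0$. An element $y\in\mathfrak g_1$ acts as $y^-+y^+$, where $y^\pm$ has degree $\pm1$. The operator $y^-$ is $\mathbb C[W_0]$-linear. At the point $M=(x_a)$ it is, up to sign, contraction with the vector
$$\kappa_M(y)=\big(y_{ha}x_a-(-1)^{|a|}x_ay_{ta}\big)_a\in W_1 .$$
The kernel of $\kappa_M:\mathfrak g_1\to W_1$ is the space of odd endomorphisms of $M$, and its cokernel is $\operatorname{Ext}^1(M,\Pi M)$. Let $U\subset W_0$ be the open set where $\kappa_M$ is injective, and let $\mathcal E$ be the vector bundle of the cokernels on $U$.

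Put $N=\dim\mathfrak g_1$. The lowest component of $\omega$ has degree $-N$. Denote it by $\iota$. It is contraction with the image under $\Lambda^N\kappa$ of a basis vector of $\Lambda^N\mathfrak g_1$. Thus $\iota$ is $\mathbb C[W_0]$-linear, and it commutes with $G_0$ because $\Lambda^N\mathfrak g_1$ is a trivial module. By linear algebra one has:

(L1) The image of $\mathbb C[W_0]\otimes\Lambda^NW_1^*$ under $\iota$ is the ideal $\mathfrak d\subset\mathbb C[W_0]$ of the $N\times N$ minors of $\kappa$. Its zero set is $W_0\setminus U$.

(L2) Over $U$, the common kernel of the operators $y^-$ on $\Lambda^rW_1^*$ is $\Lambda^r\mathcal E^*$, and $\iota$ maps $\Lambda^{r+N}W_1^*$ onto this kernel.

**3.2.1. Lemma.** *If $M$ is $\theta$-semistable and $\operatorname{gr}M\in U$, then $M$ is $G$-semistable.*

*Proof.* We may assume $M=\operatorname{gr}M$. Choose $h$ as in (K1) with $h(M)\neq0$. The orbit of $M$ is closed in the affine variety $\{h\neq0\}$ and does not meet the zero set of $\mathfrak d$. As $G_0$ is reductive, $\mathfrak d[h^{-1}]$ contains a $G_0$-invariant equal to $1$ on this orbit. Multiplying it by a power of $h$, we obtain a $G_0$-semi-invariant $\varphi\in\mathfrak d$ of some weight $k\theta$, $k>0$, with $\varphi(M)\ne0$.

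By (L1) and reductivity, $\varphi=\iota(v)$ for some $v\in\mathcal O^{\mathfrak g_0,k\theta}$ of degree $N$. Then $\omega v\in A_k$ and $\overline{\omega v}=\varphi$. ∎

**3.3. Lemma.** *Let $y$ be an odd endomorphism of $M\in W_0$. Assume that $y^2$ is semisimple and that $y_i\neq0$ for some $i\in S$. Then $f(M)=0$ for all $f\in A_k$, $k>0$.*

*Proof.* By 2.3.2, $f=\omega_ih$ for some $h\in\mathcal O^{\mathfrak l_{\{i\}},k\theta}$. Let $P$ be the $\mathfrak{gl}(V_i)$-module induced from the character $-k\theta$ of $\mathfrak{gl}(V_i)_0$, and let $\phi:P\to\mathcal O$ be the map $u\otimes1\mapsto uh$.

The semisimple element $s=y_i^2$ commutes with $y_i$. Choose an $s$-stable complement $\mathfrak c$ to $\mathbb Cy_i$ in $\mathfrak{gl}(V_i)_1$. Let $P'\subset P$ be spanned by the antisymmetrized products of elements of $\mathfrak c$ applied to $1\otimes1$. Then $sP'\subset P'$. By the PBW theorem, $y_i$ is injective on $P'$ and $P=P'\oplus y_iP'$.

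Write $\omega_i\otimes1=v+y_iw$ with $v,w\in P'$. By 2.2.1 this vector is killed by $y_i$, so $y_iv+sw=0$. Hence $v=0$ and $f=y_i\phi(w)$.

For $j\ne i$ the element $y_j$ kills $h$ and supercommutes with $\mathfrak{gl}(V_i)$, so it kills $\phi(w)$. Therefore $f=y\phi(w)$. Since $\kappa_M(y)=0$, every function in $y\mathcal O$ vanishes at $M$. ∎

**3.4. Restriction to $S$.** Let $R$ be the path superalgebra of $Q$ and let $e\in R$ be the sum of the idempotents of the vertices in $S$. The algebra $eRe$ is spanned by the paths with both ends in $S$. For a direct sum $M$ of $\theta$-stable representations, let $M_S$ be the sum of those summands $L$ for which $eL\neq0$. Thus $eM=eM_S$.

**3.4.1. Lemma.** *Let $L,L'$ be $\theta$-stable with $eL\neq0$ and $eL'\neq0$. Then $eL$ is a $\theta$-stable $eRe$-module. Every even or odd homomorphism $eL\to eL'$ extends uniquely to a homomorphism $L\to L'$ of the same parity.*

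*Proof.* If $E\subset eL$ is a proper non-zero submodule, then $eRE=E$. So $RE$ is a proper non-zero subrepresentation, and $\theta(E)=\theta(RE)>0$. This proves the first assertion.

Since $\theta(ReL)=\theta(L)=0$, one has $L=ReL$. This gives uniqueness. A subrepresentation of $L'$ killed by $e$ is proper and has $\theta=0$, so it is zero. The same then holds in $\Pi L'$.

Let $L''$ be $L'$ or $\Pi L'$. A homomorphism $eL\to eL''$ gives a homomorphism $Re\otimes_{eRe}eL\to L''$. The kernel of the surjection $Re\otimes_{eRe}eL\to L$ is killed by $e$, so it maps to zero in $L''$. This gives the extension. ∎

**3.4.2.** Given finitely many points $M\in W_0$, choose finitely many paths with both ends in $S$ whose images span the image of $eRe$ in $\operatorname{End}_{\mathbb C}(\bigoplus eM)$. Let $Q'$ be the quiver with vertex set $S$ having these paths as arrows. Subobjects and homomorphisms of the given modules $eM$ are the same over $Q'$ as over $eRe$.

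Let $X'$ be the superspace of representations of $Q'$ on the spaces $V_i$, $i\in S$, and let $G'=\prod_{i\in S}GL(V_i)$. The matrices $X_p$ define a morphism $\psi:X\to X'$ with $\psi(M)=eM$. It is equivariant for the projection $G\to G'$, so $\psi^*$ takes semi-invariants of weight $k\theta|_S$ to $A_k$.

**3.5. Theorem.** *Let $\theta$ be any weight. A point $M\in W_0$ is $G$-semistable iff it is $\theta$-semistable and every odd endomorphism of $\operatorname{gr}M$ vanishes at all vertices of $S$.*

*Proof.* By 3.1 we may assume that $M=\bigoplus L_r$ with $L_r$ $\theta$-stable.

Suppose that some odd endomorphism is non-zero at $i\in S$. Then so is one of its components $y:L_r\to L_s$, which we view as an odd endomorphism of $M$. If $r\neq s$ then $y^2=0$. If $r=s$ then $y^2$ is a scalar on $L_r$ and zero on the other summands. In both cases 3.3 shows that $M$ is not $G$-semistable.

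Suppose that all odd endomorphisms vanish on $S$. By 3.4.1, $eM$ is a direct sum of stable modules and has no non-zero odd endomorphisms. Choose $\psi$ as in 3.4.2. By 3.2.1 the point $\psi(M)$ is $G'$-semistable. Pulling back a semi-invariant which does not vanish there, we see that $M$ is $G$-semistable. ∎

## 4. The case of a regular weight

In 4.1–4.3 the weight $\theta$ is regular. An odd endomorphism vanishes automatically at the vertices which are not mixed. So by 3.5 a $\theta$-semistable $M$ is $G$-semistable iff $\operatorname{gr}M\in U$. In that case also $M\in U$, since $W_0\setminus U$ is closed and $G_0$-stable.

Let $K^\circ\subset K$ be the image of the set of $G$-semistable points. Put $\mathcal M=\operatorname{Proj}A$ and let $\pi:X^{ss}\to\mathcal M$ be the natural morphism.

**4.1.** The superscheme $\mathcal M$ is covered by the charts $\mathcal M_f=\operatorname{Spec}A[f^{-1}]_0$, where $f\in A_k$, $k>0$, is even and $\bar f\neq0$. Fix such an $f$ and set $B=\mathcal O[f^{-1}]$. Since $f$ is not a zero divisor, $A[f^{-1}]_0=B^G$.

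As $f-\bar f$ is nilpotent, $B=\mathbb C[U_f]\otimes\Lambda W_1^*$, where $U_f=\{\bar f\ne0\}\subset U$. Let $F^r\subset B$ be the sum of the components of degree at least $r$. This finite filtration induces a filtration of $B^G$.

**4.1.1. Proposition.** *One has $\operatorname{gr}_F(B^G)=\Gamma(U_f,\Lambda\mathcal E^*)^{G_0}$. Moreover there is an even $G_0$-invariant $u\in F^N$ with $\omega u=1$.*

*Proof.* The lowest component of an invariant is $G_0$-invariant and is killed by all $y^-$. By (L2) it is a section of $\Lambda\mathcal E^*$.

Conversely, let $\sigma$ be an invariant section of $\Lambda^r\mathcal E^*$. Since $U_f$ is affine and $G_0$ is reductive, (L2) gives $\sigma=\iota(v)$ for some $v\in B^{G_0}$ of degree $r+N$. Then $\omega v$ is $G$-invariant and has lowest component $\sigma$.

For $\sigma=1$ the invariant $\omega v$ is congruent to $1$ modulo the nilpotent ideal $F^1$. It is therefore invertible, and we take $u=v/\omega v$. ∎

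**4.2. Theorem.** *Let $\theta$ be regular.*

*(i) The superscheme $\mathcal M$ is of finite type and admits an immersion into a projective superspace. Its underlying variety is the open subset $K^\circ$ of $K$, and $\pi$ induces $q$. Thus the closed points of $\mathcal M$ are the isomorphism classes of those $M\in W_0$ which are direct sums of $\theta$-stable representations and have no non-zero odd endomorphisms.*

*(ii) The morphism $\pi$ is affine, $\mathcal O_{\mathcal M}=(\pi_*\mathcal O_{X^{ss}})^G$, and $\pi$ is a categorical quotient. The functor $\mathcal F\mapsto(\pi_*\mathcal F)^G$ on $G$-equivariant quasi-coherent sheaves is exact.*

*(iii) The sheaf $\mathcal O_{\mathcal M}$ has a finite filtration by ideals with associated graded algebra $(q_*\Lambda\mathcal E^*)^{G_0}$.*

*Proof.* Assertion (iii) follows from 4.1.1.

(i) By Hilbert's finiteness theorem for $G_0$, the algebra $\operatorname{gr}_F(B^G)$ is a finite module over its degree zero part $\mathbb C[K_{\bar f}]$, which is finitely generated. Hence $B^G$ is finitely generated, and $\mathcal M_f$ is a nilpotent thickening of $K_{\bar f}$. These identifications are compatible with the intersections $\mathcal M_f\cap\mathcal M_{f'}=\mathcal M_{ff'}$. So the underlying scheme of $\mathcal M$ is $\bigcup K_{\bar f}=K^\circ$.

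As $K^\circ$ is noetherian, finitely many charts $\mathcal M_{f_j}$ cover $\mathcal M$. Replacing the $f_j$ by powers, we may assume that they lie in one space $A_k$ and that the algebra of each chart is generated by finitely many fractions $a_{jl}/f_j$ with $a_{jl}\in A_k$. The elements $f_j$ and $a_{jl}$ define the required immersion.

(ii) One has $\pi^{-1}(\mathcal M_f)=\operatorname{Spec}B$, and the charts form a basis of the topology. This gives the first two assertions.

Let $\varphi:X^{ss}\to Z$ be a $G$-invariant morphism of superschemes. Its restriction to the underlying variety factors uniquely through the good quotient $q$, by a map $\varphi_0:K^\circ\to Z$. For an open set $Z'\subset Z$, the map $\varphi^*$ sends functions on $Z'$ to invariant functions on $\pi^{-1}\varphi_0^{-1}(Z')$. These are the sections of $\mathcal O_{\mathcal M}$ over $\varphi_0^{-1}(Z')$. So $\varphi$ factors uniquely through $\pi$.

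Finally, let $E\to E'$ be a surjection of equivariant $B$-modules and let $v'\in E'^G$. Lift $v'$ to a $G_0$-invariant $v\in E$, and take $u$ as in 4.1.1. The element $\omega(uv)$ is $G$-invariant, and its image is $\omega(uv')=(\omega u)v'=v'$. This proves exactness. ∎

**4.3.** Relations in the path superalgebra define a closed $G$-stable subsuperscheme of $X$. So the first corollary below covers quivers with relations.

**4.3.1. Corollary.** *Let $Y\subset X^{ss}$ be a closed $G$-stable subsuperscheme. Then $(\pi_*\mathcal O_Y)^G$ is the structure sheaf of a closed subsuperscheme of $\mathcal M$. It has support $\pi(Y)$ and is a categorical quotient of $Y$.*

*Proof.* Let $\mathfrak a\subset B$ be the ideal of $Y$. By exactness, $(B/\mathfrak a)^G=B^G/\mathfrak a^G$. Clearly $\mathfrak a^G$ vanishes on $\pi(Y)$.

Take $M=\operatorname{gr}M\in U_f$ outside $Y$. Its orbit is closed and does not meet $Y$, so there is an even $a\in\mathfrak a^{G_0}$ with $a(M)=1$. Then $\omega(au)\in\mathfrak a^G$. Since $u\in F^N$ and $\iota$ is $\mathbb C[U_f]$-linear, $\overline{\omega(au)}=\bar a$. Hence the zero set of $\mathfrak a^G$ is exactly $\pi(Y)\cap\mathcal M_f$. The last assertion follows as in 4.2 (ii). ∎

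**4.3.2. Corollary.** *Near a $\theta$-stable point $M$, the superscheme $\mathcal M$ is smooth of dimension $\dim\operatorname{Ext}^1(M,M)\,|\,\dim\operatorname{Ext}^1(M,\Pi M)$.*

*Proof.* The group $G_0/\mathbb C^*$ acts on the $\theta$-stable locus freely and with closed orbits. By Luna's slice theorem [L], $q$ is a principal bundle there, over a smooth variety with tangent space $\operatorname{Ext}^1(M,M)$. The scalars act trivially on $\mathcal E$, so $\mathcal E$ descends to a vector bundle $\mathcal E_K$. By 4.2 (iii), $\operatorname{gr}\mathcal O_{\mathcal M}=\Lambda\mathcal E_K^*$ near $M$.

On a small affine open set, lift the coordinate ring of $K$ to $\mathcal O_{\mathcal M}$, which is possible by smoothness. Lift also a basis of $\mathcal E_K^*$ to odd functions. The resulting homomorphism $\Lambda\mathcal E_K^*\to\mathcal O_{\mathcal M}$ is an isomorphism on the associated graded algebras, hence an isomorphism. ∎

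**4.4. Arbitrary weights.** The morphism $\pi:X^{ss}\to\operatorname{Proj}A$ is defined for every $\theta$. Its fibres can be found from the regular case.

**Theorem.** *Two $G$-semistable points $M,M'$ have the same image under $\pi$ iff $(\operatorname{gr}M)_S\cong(\operatorname{gr}M')_S$ and every closed path has the same supertrace on $M$ and on $M'$.*

*Proof.* Both $\pi$ and the supertraces are constant on the fibres of $q$. So we may assume $M=\operatorname{gr}M$ and $M'=\operatorname{gr}M'$.

Suppose that $\pi(M)=\pi(M')$. The supertraces agree, since they lie in $A_0$. Choose $\psi$ as in 3.4.2 for both points. By the proof of 3.5, $\psi(M)$ and $\psi(M')$ are $G'$-semistable. Pulling back semi-invariants, we see that they have the same image in the quotient for $Q'$. The weight $\theta|_S$ is regular, so $eM\cong eM'$ by 4.2 (i). Then $M_S\cong M'_S$ by 3.4.1.

Conversely, if $M_S\cong M'_S$ then $eM\cong eM'$. Moving $M'$ by an element of $G_0$, we may assume that every path with both ends in $S$ has the same matrix in $M$ and in $M'$. If the supertraces also agree, then by 2.4.1 every element of $A$ takes the same value at the two points. ∎

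**4.5. Examples.**

**4.5.1.** Take $Q$ and $\theta=(-1,1)$ as in 2.3.3. Write $x_a=\operatorname{diag}(a_0,a_1)$ and $x_b=\operatorname{diag}(b_0,b_1)$, and put $\lambda=a_0b_0$, $\mu=a_1b_1$.

A point is $\theta$-semistable iff $a_0b_1\neq0$. Such a point is a sum of two stable representations, and it has a non-zero odd endomorphism iff $\lambda=\mu$. This agrees with the formula $\bar f=a_0b_1(\mu-\lambda)$ for the semi-invariant of 2.3.3. Here $\mathcal E=0$, so
$$\mathcal M=\{(\lambda,\mu)\in\mathbb A^2\mid\lambda\neq\mu\}.$$

On the other hand, the restriction of $A_0$ to $W_0$ is generated by the functions $\lambda^r-\mu^r$. It is the algebra $\mathbb C+(\lambda-\mu)\mathbb C[\lambda,\mu]$ of supersymmetric polynomials, which is not noetherian. So $A$ is not finitely generated. For the weight $0$ the projective spectrum is the non-noetherian scheme $\operatorname{Spec}A_0$.

**4.5.2.** Let $Q$ have two vertices $\infty$ and $v$, with $V_\infty=\mathbb C^{1|0}$ and $V_v=V$ of dimension $m|n$. Allow even loops at $v$, and arrows of both parities between $\infty$ and $v$ in both directions. Take $\theta_v=1$ and $\theta_\infty=n-m$.

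Considering separately the subrepresentations which do and do not contain $V_\infty$, one finds that $\theta$-semistability means the following. The space $V_0$ is generated under the loops by the images of the arrows from $\infty$. The space $V_1$ has no non-zero subspace stable under the loops and killed by the arrows to $\infty$. All such points are $\theta$-stable.

Their odd endomorphisms are the maps $V_1\to V_0$ which commute with the loops and have zero composition with the arrows from and to $\infty$. The points with no non-zero map of this kind form a smooth quasi-projective supervariety $\mathcal M$. For two loops, imposing the ADHM relation by 4.3.1 gives a quotient of the ADHM data of supergroup gauge theory; compare [KP].

**4.6. A remark concerning saturation.** For an ordinary quiver without oriented cycles, if there is a non-zero semi-invariant of weight $k\theta$ for some $k>0$, then there is one of weight $\theta$ [DW]. For supergroups this fails, and the least admissible $k$ is not bounded in terms of the quiver.

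Take even arrows $1\to2$, $2\to3$, $2\to4$, dimensions $1|0,\ 1|n,\ 1|0,\ 0|n$, and $\theta=(-2,1,1,-1)$. Let $L$ be the even indecomposable representation with support $\{1,2,3\}$, and let $L'$ be the odd one with support $\{2,4\}$. Both are $\theta$-stable. There are no non-zero odd homomorphisms between them, since $L$ is generated at the vertex $1$ and has its socle at the vertex $3$. By 3.5 the point $L\oplus L'^{\oplus n}$ is $G$-semistable, so $A_k\neq0$ for some $k>0$.

A non-zero element of $A_k$, $k>0$, has degree $2k$ in the first arrow. It therefore gives an isomorphism $S^{2k}V_2\cong S_\nu V_2\otimes\operatorname{Ber}^k$, up to parity, for some partition $\nu$. By (T1), $\nu_1=k$ and $\nu'_n=k+1$. The second equality forces $\nu_1\ge n$. Hence $A_k=0$ for $0<k<n$.

## 5. Questions

**5.1.** Let $M$ be $G$-semistable. Is the least $k$ such that some element of $A_k$ does not vanish at $M$ bounded by a polynomial in $\sum(m_i+n_i)$? By 4.6, such a bound must be at least linear.

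**5.2.** Let $\theta$ be regular and $k>0$. The restriction of $A_k$ to $W_0$ contains all $G_0$-semi-invariants of weight $k\theta$ in $\mathfrak d$, and it is contained in the radical of $\mathfrak d$. What is this space exactly?
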